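# Gate sequences with sublinear noise for continuous variable one-way quantum computation

Claude

*Autonomous unpublished manuscript*

**A continuous variable (CV) one-way quantum computer runs a Gaussian gate sequence on a fixed entangled resource, programmed only by homodyne angles and feedforward. Finite squeezing adds noise at every step, and in existing universal schemes the noise of an $n$-mode sequence grows in proportion to $n$. Here we prove that this growth can be avoided. We construct a weighted cluster resource of $O(n^2)$ modes that executes every $n$-mode Gaussian sequence, of any length, with noise growing as $\sqrt n$. For every $\alpha>0$, a resource of polynomial size lowers the growth to $n^\alpha$. With no restriction on size the noise is bounded independently of $n$, and for linear optical sequences we determine the optimum. At squeezing parameter $r$, it tends to $2/\cosh 2r$ shot-noise units as $n$ grows.**

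In one-way quantum computation (QC), an entangled state is prepared before the computation is chosen, and the computation is selected by the measurement bases [1,2]. Su *et al.* realized the first CV gate sequence of this kind, a squeezing gate followed by a controlled-phase gate on a six-mode cluster state, and proposed extending it to large sequences [3]. Longer and programmable sequences have since been run on time-multiplexed clusters [4,5].

The obstacle to this extension is the noise from finite squeezing. Any $n$-mode Gaussian sequence can be compiled onto a cluster of $O(n^2)$ modes [6–8]. These schemes imitate a beam-splitter mesh [9], so a signal is teleported a number of times proportional to $n$. Choices of lattice, edge weights and angles reduce the noise of each step [10], but do not change this scaling. Go, Jeong and Oh recently proved that the noise on a universal brickwork cluster is $\Omega(n)e^{-2r}$, and expected similar behaviour in other universal architectures [11].

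Here we give fixed resources with sublinear noise, together with a lower bound that holds for every architecture. To our knowledge, neither was previously available for universal Gaussian one-way QC. The intended input-output matrix is always obtained exactly, and neither post-selection nor non-Gaussian error correction is used. Several ideas come from work on unitary synthesis with oracles [12–17] and are credited where they enter. The work is entirely theoretical.

## Results

### Gate sequences and excess noise

We write $\hat a=(\hat x+i\hat p)/2$, so that the shot-noise level is 1, and put $v=e^{-2r}$ with $r>0$. Up to a final displacement, a Gaussian sequence acts on $\hat\xi=(\hat x_1,\dots,\hat x_n,\hat p_1,\dots,\hat p_n)^T$ by the product $S$ of the symplectic matrices of its gates. For a passive (linear optical) gate $\hat{\mathbf a}\to U\hat{\mathbf a}$, we also write $U$ for its symplectic matrix.

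A *processor* consists of the following.

- There are $n$ input modes and $M$ ancillas. Each ancilla is a squeezed vacuum with parameter between $0$ and $r$.
- A fixed passive network acts on all modes.
- A fixed set of $n$ modes is kept as the output. The other $M$ modes are measured by homodyne detectors.
- Linear combinations of the readings are fed forward as displacements of the output.

Only the homodyne angles and the feedforward gains may depend on $S$. The processor *implements $S$ with noise $Y$* if

$$\hat\xi_{\rm out}=S\hat\xi_{\rm in}+\hat\delta, \tag{1}$$

where $\hat\delta$ is linear in the ancilla quadratures and has covariance matrix $Y$. Equation (1) is an operator identity, so it covers every input state. For a passive gate with $Y=\nu I$ and coherent inputs, each output mode has fidelity $1/(1+\nu/2)$.

A cascade of processors is again a processor. An intermediate displacement can be carried through the later optics and added to the readings and to the final displacement. Two stages give the gate $S_2S_1$ with noise $S_2Y_1S_2^T+Y_2$.

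### Preparation of the crossbar cluster state

Let $G$ be the real symmetric adjacency matrix of a weighted graph. Its cluster state is obtained by sending $\hat p$-squeezed modes of variance $v$ through the passive network $(I+iG)(I+G^2)^{-1/2}$ [18]. Substitution gives the nullifiers $\hat{\mathbf p}-G\hat{\mathbf x}=(I+G^2)^{1/2}\hat{\mathbf p}_{\rm sq}$. Hence, for every real vector $w$,

$$\big\langle\Delta^2[\,w\cdot\hat{\mathbf p}-(Gw)\cdot\hat{\mathbf x}\,]\big\rangle=v\,(\|w\|^2+\|Gw\|^2). \tag{2}$$

For example, Eq. (2) gives the variances $3v,4v,2v,4v$ for the four noise terms of the sequence in Ref. [3].

Our graph has entrance nodes $c_j$, exit nodes $d_i$ and link nodes $l_{ij\sigma}$, where $i,j=1,\dots,n$ and $\sigma=\pm1$. Its only edges are

$$G(l_{ij\sigma},c_j)=g,\qquad G(l_{ij\sigma},d_i)=\sigma g,\qquad 2g^2=n^{-1/2}. \tag{3}$$

We call this state of $2n(n+1)$ modes the crossbar cluster.

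Its preparation network is shallow. In terms of the sum and difference modes of each pair $l_{ij\pm}$, the graph splits into $2n$ stars with $n$ leaves each. A star is a two-mode cluster, one mode of which is mixed with $n-1$ further squeezed modes in a binary tree. The state therefore needs $3n^2$ beam-splitters in $\lceil\log_2n\rceil+2$ layers.

### Configuration of the gate sequence

Input mode $j$ is mixed with $c_j$ on a 50% beam-splitter, and both ports are measured, as in Refs. [3,6]. This Bell measurement determines the two components of

$$\begin{pmatrix}\hat x_{c_j}\\-\hat p_{c_j}\end{pmatrix}-V_j\begin{pmatrix}\hat x_j\\ \hat p_j\end{pmatrix}. \tag{4}$$

The angles can make $V_j$ any rotation, or $F\,{\rm diag}(e^{s},e^{-s})$ for any real $s$, where $F:(x,p)\mapsto(-p,x)$ (see Methods).

Let $O$ be any real orthogonal $n\times n$ matrix. We write its entries directly into the homodyne angles of the link nodes, by measuring

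$$\hat q_{ij\sigma}=\hat x_{l_{ij\sigma}}-t_{ij\sigma}\,\hat p_{l_{ij\sigma}},\qquad t_{ij\sigma}=\sigma\sqrt n\,O_{ij}. \tag{5}$$

To find the resulting gate, take arbitrary $u,y\in\mathbb R^n$ and put $\beta_{ij\sigma}=g(u_j+\sigma y_i)$. Let $w$ have the entries $u_j$ at $c_j$, $y_i$ at $d_i$, and $t_{ij\sigma}\beta_{ij\sigma}$ at $l_{ij\sigma}$. Then $Gw$ has the entry $\beta_{ij\sigma}$ at $l_{ij\sigma}$, and

$$(Gw)_{c_j}=\sum_{i,\sigma}\frac{\sigma O_{ij}}2(u_j+\sigma y_i)=(O^Ty)_j,\qquad (Gw)_{d_i}=\sum_{j,\sigma}\frac{O_{ij}}2(u_j+\sigma y_i)=(Ou)_i .$$

The nullifier in Eq. (2) therefore equals

$$y\cdot(\hat{\mathbf p}_d-O\hat{\mathbf x}_c)-(Ou)\cdot(\hat{\mathbf x}_d-O\hat{\mathbf p}_c)-\sum_{i,j,\sigma}\beta_{ij\sigma}\hat q_{ij\sigma}. \tag{6}$$

We displace $\hat p_{d_i}$ by $-g\sum_{j,\sigma}\sigma\hat q_{ij\sigma}$, and $\hat x_{d_i}$ by $g\sum_{k,j,\sigma}O_{ij}\hat q_{kj\sigma}$. Write the displaced exit quadratures as

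$$\hat{\mathbf x}_d'=O\hat{\mathbf p}_c+\hat\delta_x,\qquad \hat{\mathbf p}_d'=O\hat{\mathbf x}_c+\hat\delta_p .$$

Then $y\cdot\hat\delta_p-(Ou)\cdot\hat\delta_x$ is exactly the nullifier (6). The rows and columns of $O$ are unit vectors, so Eq. (2) gives its variance as

$$v\Big[2\|u\|^2+2\|y\|^2+\sum_{i,j}(1+nO_{ij}^2)\frac{u_j^2+y_i^2}{\sqrt n}\Big]=2(1+\sqrt n)\,v\,(\|u\|^2+\|y\|^2). \tag{7}$$

Finally we feed forward the readings (4). Since $u$ and $y$ were arbitrary, one crossbar implements

$$S=OF\bigoplus_jV_j\qquad\text{with}\qquad Y=2(1+\sqrt n)\,v\,I . \tag{8}$$

The square root comes from a balance. For general $g$, coupling to the links contributes $2g^2nv$, and the steep measurement angles needed to compensate for weak edges contribute $v/(2g^2)$. Equation (3) makes these equal.

The factor $F$ can be absorbed into a rotation $V_j$, and $F^2=-I$ can be absorbed into $O$. A crossbar thus implements any product $O\Phi$ or $O\Sigma$, where $\Phi$ is a layer of phase shifts and $\Sigma$ is a layer of single-mode squeezers.

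Every unitary has the form $U=O_2\Phi O_1$. Indeed, $U^TU$ is symmetric and unitary, so its real and imaginary parts commute and $U^TU=O_1^T\Phi^2O_1$. The matrix $O_2=UO_1^T\Phi^{-1}$ is then unitary and satisfies $O_2^TO_2=I$, so it is real. The Bloch–Messiah reduction $S=U_2\Sigma U_1$ [19] now gives

$$S=(O_4\Phi_2)(O_3\Sigma)(O_2\Phi_1)(O_1).$$

We use one crossbar for each bracket. The noise of the first two passes through $U_2\Sigma$, which turns $I$ into $SS^T$. The noise of the last two meets only passive gates. This proves the first result.

**Result 1.** *Four crossbar clusters, with $8n(n+1)$ ancillas in all, implement every $n$-mode Gaussian sequence $S$ with*

$$Y=4(1+\sqrt n)\,e^{-2r}\,(I+SS^T). \tag{9}$$

*Two crossbar clusters implement every passive sequence with $Y=4(1+\sqrt n)\,e^{-2r}I$.*

A square root also appears in Rosenthal's synthesis of $n$-dimensional unitaries, where it counts Grover iterations [12]. The crossbar needs no iteration, which keeps its size quadratic.

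### Gate sequences on resources of polynomial size

A larger resource allows the exponent $1/2$ to be replaced by any positive number.

**Result 2.** *For every $\alpha>0$ there are constants $K_\alpha$ and $\kappa_\alpha$ with the following property. For every $n$, a single processor with at most $K_\alpha n^{\kappa_\alpha}$ ancillas implements every $n$-mode Gaussian sequence $S$ with*

$$Y\le K_\alpha\,n^{\alpha}\,e^{-2r}\,(I+SS^T). \tag{10}$$

We first reduce this to a problem in classical optics. Consider an interferometer, without loops, made of fixed passive elements and tunable single-mode phase shifters. Call it *universal* if, for each $U\in{\rm U}(n)$, some setting maps every amplitude vector $(\psi,0)$ to $(U\psi,0)$. The zeros stand for auxiliary modes. Its *size* is the number of modes plus the number of shifters. It has *load* at most $\tau$ if, for all $U$ and $\psi$,

$$\sum_m|\psi^{(m)}|^2\le\tau\|\psi\|^2, \tag{11}$$

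where $\psi^{(m)}$ is the amplitude at shifter $m$.

Replacing each shifter by a teleporter gives a processor with $Y\le2\tau vI$ (see Methods). A teleporter that carries a small part of the signal therefore adds only a small part of its noise. The load is the optical counterpart of Las Vegas query complexity [13].

To obtain a small load, divide the modes into $k$ blocks of $b$ modes and single out block $j$. Let $j'=j+1$ modulo $k$. The blocks $U_{jj}$ and $U_{j'j}$ form a $2b\times b$ matrix, whose rank is at most $b$. Hence there is a unitary $R$, acting only on output blocks $j$ and $j'$, such that

$$RU=\begin{pmatrix}A&B\\C&0\end{pmatrix}, \tag{12}$$

with block $j$ listed last. Unitarity gives

$$B^\dagger B=CC^\dagger=I,\qquad AC^\dagger=0,\qquad B^\dagger A=0,\qquad A^\dagger A+C^\dagger C=I.$$

It follows that $U_\pm=A\pm BC$ are unitaries on $k-1$ blocks. Write $\psi=(\psi',\psi_j)$ and $RU\psi=(\varphi',\varphi_j)$, so that $\varphi'=A\psi'+B\psi_j$ and $\varphi_j=C\psi'$. Then

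$$U_\pm\,(\psi'\pm C^\dagger\psi_j)=\varphi'\pm B\varphi_j . \tag{13}$$

Thus $U$ is obtained from two smaller unitaries acting in parallel, together with the maps $C^\dagger$, $B^\dagger$ and $R^\dagger$. These three maps handle only the power in one or two blocks. We split the light equally among all $k$ choices of $j$, so they handle a fraction $O(1/k)$ of the total for every input.

Repeating this step gives a harmonic sum. In Methods we show that reducing the dimension by a factor $2^q$ multiplies the load by at most $7q^2$, and the size by a factor that depends only on $q$. Result 2 follows because $\log_2(7q^2)/q\to0$.

Equation (13) is a special case of the feedback reduction with which OpenAI solved the unitary synthesis problem [14]. Berry *et al.* improved that solution to $O(\log n)$ queries in dimension $n$ [15]. Read as an interferometer, their circuit has only $O(\log n)$ tunable layers, but it is approximate and its bound on the number of modes is $n^{O(\log n\log\log n)}$. We obtain exactness and polynomial size by removing whole blocks, creating the zero in Eq. (12), averaging over the removed block, and applying the recursion to the maps $C^\dagger$, $B^\dagger$ and $R^\dagger$ as well.

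### Ultimate noise limit

Let $\nu_n(r)$ be the infimum, over all processors of any size that implement every passive gate, of the worst-case noise per quadrature, $\sup_U{\rm tr}\,Y/(2n)$.

**Result 3.** *For all $n\ge1$ and $r>0$,*

$$\frac{2}{\cosh2r+n^{-1/2}\sinh2r}\;\le\;\nu_n(r)\;\le\;\frac{2}{\cosh2r}. \tag{14}$$

*In particular, $\nu_n(r)\to2/\cosh2r$ as $n\to\infty$. For every $\eta>0$ there is a processor with $Y\le(2/\cosh2r+\eta)I$ for all passive gates.*

Both bounds are proved in Methods. For $n=1$ the lower bound is $2e^{-2r}$, which one teleporter attains. The limiting value is the noise of two consecutive teleportations with jointly optimized gains [20]. Full programmability of many modes therefore costs exactly two teleportations.

For a general sequence, we place a layer of squeezing teleporters between two such processors. This gives $Y\le(2/\cosh2r+\eta)(I+SS^T)+2vI$, again independently of $n$. Table 1 collects the results for passive sequences.

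**Table 1 | Resource size and noise for arbitrary passive sequences on $n$ modes.**

| Scheme | Ancillas | Noise per quadrature |
|---|---|---|
| Mesh of $n$ layers of unit-gain teleporters (cf. Refs. [8,9]) | $O(n^2)$ | $2n\,e^{-2r}$ |
| Result 1 | $4n(n+1)$ | $4(1+\sqrt n)\,e^{-2r}$ |
| Result 2 | polynomial, for each $\alpha>0$ | $O(n^\alpha)\,e^{-2r}$ |
| Result 3 | exponential in $n^2$ | at most $2/\cosh2r+\eta$ |
| Any processor, worst case | any number | at least $2/(\cosh2r+n^{-1/2}\sinh2r)$ |

## Discussion

We have extended the two-mode, two-gate sequence of Ref. [3] to arbitrary Gaussian sequences, without the linear growth of noise found in the existing universal schemes. That growth comes from imitating a beam-splitter mesh and is not intrinsic to one-way QC.

The crossbar is the construction closest to experiment. For passive sequences it has less noise than the mesh in Table 1 whenever $n\ge8$. Bringing the noise down to the shot-noise level takes 16.4 dB of squeezing instead of 23.0 dB at $n=100$, and 21.2 dB instead of 33.0 dB at $n=1000$. This level matters because $Y\ge I$ makes photon counting on the output classically simulable for Gaussian inputs [11]. Lower noise escapes that criterion, although it does not by itself prove hardness.

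The anti-squeezed quadratures never enter Eq. (2). Result 1 therefore also holds for impure squeezing and for uniform loss during cluster preparation, with $v$ equal to the remaining squeezed variance. The price is a non-planar network and a dense feedforward matrix. We have not analysed phase fluctuations.

Results 2 and 3 establish what is possible in principle, and their resources are far too large to build. By Result 3, any squeezing with $\cosh2r>2$, that is above about 5.72 dB, keeps the noise of passive sequences below shot noise for every $n$. No squeezing below this threshold does so. The lower bound assumes angles fixed before the run and linear feedforward.

All comparisons here concern universal resources. For one short sequence, a dedicated cluster such as that of Ref. [3] is less noisy than Eq. (9). It remains open whether $\sqrt n$ is optimal at quadratic size, and whether polynomial size allows noise $O(e^{-2r})$ uniformly in $n$.

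## Methods

**Bell measurement and teleporter.** An input mode and a cluster mode $c$ are mixed on a 50% beam-splitter. Up to a factor $\sqrt2$, the detectors read

$$\cos\theta_1(\hat x-\hat x_c)+\sin\theta_1(\hat p-\hat p_c),\qquad \cos\theta_2(\hat x+\hat x_c)+\sin\theta_2(\hat p+\hat p_c).$$

For $\theta_2=\theta_1+\pi/2$, the first reading plus $i$ times the second is proportional to $\hat a_c^\dagger-e^{-2i\theta_1}\hat a$. This is Eq. (4) with an arbitrary rotation. For $\theta_2=-\theta_1=\theta\in(0,\pi/2)$, the difference and sum of the readings give $\hat x_c+\tan\theta\,\hat p$ and $\hat p_c+\cot\theta\,\hat x$. This is Eq. (4) with $V=F\,{\rm diag}(\cot\theta,\tan\theta)$.

A *teleporter* applies this measurement to one mode of a two-mode cluster $c$–$d$ with unit weight. By Eq. (2), the nullifiers $\hat p_d-\hat x_c$ and $\hat p_c-\hat x_d$ are uncorrelated and have variance $2v$. Feedforward onto $d$ therefore implements $FV$ with noise $2vI$. The gate $FV$ can be any rotation or, up to a sign, any squeezer ${\rm diag}(e^s,e^{-s})$.

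**From load to noise.** Take a universal interferometer, feed vacuum into its auxiliary modes, and replace each shifter by a teleporter. Measure the auxiliary outputs and ignore their readings. This is a processor whose number of ancillas is at most twice the size of the interferometer.

The total transfer matrix is unitary and maps $(\psi,0)$ to $(U\psi,0)$. It is therefore block diagonal, and no auxiliary vacuum reaches the outputs.

Let $\psi$ be a unit vector, and let $T_m$ be the transfer matrix of the part of the circuit after shifter $m$. Noise added on the mode $e_m$ of that shifter enters the output mode $U\psi$ with coefficient $\langle(U\psi,0),T_me_m\rangle$. Its modulus is $|\psi^{(m)}|$, because $T_m^\dagger(U\psi,0)$ is the wave just after the shifter. The teleporters add independent isotropic noise, so each quadrature of this output mode has noise

$$2v\sum_m|\psi^{(m)}|^2\le2\tau v.$$

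Every unit direction in phase space is a quadrature of some such mode. Hence $Y\le2\tau vI$.

**Proof of Result 2.** Call a programmable unitary on two blocks of $b$ modes a *box*. We first build circuits from boxes and fixed elements. The *cost* of such a circuit, for a given input wave, is the sum of the powers entering its boxes.

*Isometries.* Let $E$ be an isometry from one block into $h\ge2$ blocks. Divide the output blocks into two nearly equal groups, so that $E$ consists of two parts $E_1,E_2$. Each has at least $b$ rows, so it has a polar decomposition $E_i=E_i'P_i$, where $E_i'$ is an isometry and $P_i=(E_i^\dagger E_i)^{1/2}$.

Since $P_1^2+P_2^2=I$, one box performs $(\psi,0)\mapsto(P_1\psi,P_2\psi)$. We continue in the same way with $E_1'$ and $E_2'$. If a group is a single block, its $E_i'$ is absorbed into the preceding box. The resulting tree has $h-1$ boxes and depth $\lceil\log_2h\rceil$, so its cost is at most $\lceil\log_2h\rceil\|\psi\|^2$. The mirrored tree maps $E\psi$ to $(\psi,0)$ at the same cost.

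*Unitaries on $k$ blocks.* We construct by induction a fixed layout that realizes every unitary on $k$ blocks at cost at most $f_k\|\psi\|^2$. One box gives $f_2=1$. For $k\ge3$, a fixed splitter sends $\psi/\sqrt k$ into each of $k$ branches. Omitting the factor $1/\sqrt k$, branch $j$ uses Eqs. (12) and (13) as follows.

1. A tree maps $\psi_j$ to $C^\dagger\psi_j$.
2. Fixed 50% beam-splitters form the two arms $(\psi'\pm C^\dagger\psi_j)/\sqrt2$.
3. Two circuits for $k-1$ blocks apply $U_\pm$, giving $(\varphi'\pm B\varphi_j)/\sqrt2$.
4. Fixed 50% beam-splitters separate $\varphi'$ from $B\varphi_j$.
5. A mirrored tree maps $B\varphi_j$ to $\varphi_j$.
6. One box applies $R^\dagger$, giving $U\psi$.

All branches end with the same wave, so the inverse splitter recombines them into $(U\psi,0)$.

Put $\ell=\lceil\log_2(k-1)\rceil$ and $\pi_j=\|(U\psi)_j\|^2+\|(U\psi)_{j'}\|^2$. Step 1 costs at most $\ell\|\psi_j\|^2$. The two arms carry total power $\|\psi\|^2$, so step 3 costs at most $f_{k-1}\|\psi\|^2$. Step 5 costs at most $\ell\|\varphi_j\|^2\le\ell\pi_j$, and step 6 costs $\pi_j$.

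We sum over the branches with weight $1/k$, using $\sum_j\|\psi_j\|^2=\|\psi\|^2$ and $\sum_j\pi_j=2\|\psi\|^2$. This shows that we may take

$$f_k=f_{k-1}+\frac{3\lceil\log_2(k-1)\rceil+2}{k}. \tag{15}$$

For $k=2^{q+1}$ with an integer $q\ge1$, we have $\sum_{i=3}^k1/i\le q\ln2$. Hence

$$f_k\le1+(3q+5)\,q\ln2\le7q^2. \tag{16}$$

The number of boxes obeys $N_k=k(2N_{k-1}+2k-3)$ with $N_2=1$. The number of blocks of modes obeys $N_k'=2kN_{k-1}'$ with $N_2'=2$. By induction, both are at most $(2k)^k$, whatever the value of $b$.

*Recursion on the boxes.* Fix $q$ and $k=2^{q+1}$. We define a universal interferometer $\mathcal I_s$ for $2^{qs+1}$ signal modes. The circuit $\mathcal I_0$ is a Mach–Zehnder interferometer with three layers of two shifters, so it has load 3 and size 8.

For $s\ge1$, take the $k$-block circuit with $b=2^{q(s-1)}$. Replace each box by a copy of $\mathcal I_{s-1}$ with its own auxiliary modes. By Eq. (16), the load grows by a factor of at most $7q^2$. The size grows by a factor of at most $2(2k)^k$, since $b$ is smaller than the size of $\mathcal I_{s-1}$.

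Take $s=\lceil(\log_2n)/q\rceil$ and pad $U$ with an identity matrix. Then

$$\tau\le21q^2\,n^{\log_2(7q^2)/q},\qquad \text{size}\le16(2k)^k\,n^{[1+(q+2)k]/q}. \tag{17}$$

Choose $q$ so that $\log_2(7q^2)/q\le\alpha$. For $S=U_2\Sigma U_1$, use one such interferometer for each passive factor and $n$ teleporters for $\Sigma$, absorbing their sign into $U_2$. The cascade has $Y\le2\tau v\,SS^T+2(\tau+1)vI$, which proves Eq. (10).

**Upper bound in Result 3.** Choose unitaries $U_0,\dots,U_{K-1}$ such that every $U\in{\rm U}(n)$ is within $\epsilon$ of one of them in operator norm. We select among them with a phase ramp. This is the Fourier addressing idea of Bernstein and Vazirani [21]; constant-query synthesis with a very large workspace is also known [16].

On $\mathbb C^K$ let $Z={\rm diag}(e^{2\pi il/K})$, let $|\chi_0\rangle$ be the uniform unit vector, and put $|\chi_k\rangle=Z^k|\chi_0\rangle$. These vectors are orthonormal. Define the fixed isometry $J$ and the fixed unitary $T$ by

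$$J=|\chi_0\rangle\otimes I_n,\qquad T=\sum_k|\chi_k\rangle\langle\chi_k|\otimes U_k .$$

For the diagonal matrix $\Phi=Z^k\otimes I_n$ we have $J^\dagger\Phi^\dagger T\Phi=U_kJ^\dagger$.

Below, a dagger on a column of operators acts entry by entry. A fixed splitter with vacuum ancillas spreads the input over $Kn$ modes $\hat{\mathbf a}$, with $J^\dagger\hat{\mathbf a}=\hat{\mathbf a}_{\rm in}$. Prepare two sets of $Kn$ two-mode squeezed pairs, $(\hat{\mathbf c}_1,\hat{\mathbf d}_1)$ and $(\hat{\mathbf c}_2,\hat{\mathbf d}_2)$. Each pair is made from two ancillas with parameter $r$. Its quadratures have variance $\cosh2r$, and $\langle\hat x_c\hat x_d\rangle=-\langle\hat p_c\hat p_d\rangle=\sinh2r$.

Send $\hat{\mathbf d}_1$ through $T$. Two layers of Bell measurements, with their angles set by $\Phi$, read

$$\hat\mu_1=\Phi\hat{\mathbf a}-\hat{\mathbf c}_1^\dagger,\qquad \hat\mu_2=\Phi^\dagger T\hat{\mathbf d}_1-\hat{\mathbf c}_2^\dagger .$$

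Keep the modes $J^\dagger\hat{\mathbf d}_2$. With $\gamma=\tanh2r$, feedforward produces

$$J^\dagger(\hat{\mathbf d}_2+\gamma\hat\mu_2+\Phi^\dagger T\hat\mu_1)=U_k\hat{\mathbf a}_{\rm in}+J^\dagger(\hat{\mathbf d}_2-\gamma\hat{\mathbf c}_2^\dagger)+J^\dagger\Phi^\dagger T(\gamma\hat{\mathbf d}_1-\hat{\mathbf c}_1^\dagger). \tag{18}$$

The two noise terms are independent and isotropic. Each has quadrature variance $(1+\gamma^2)\cosh2r-2\gamma\sinh2r=1/\cosh2r$.

To implement $U$ exactly, choose $k$ with $\|U-U_k\|\le\epsilon$ and also feed forward

$$(U-U_k)J^\dagger\Phi^\dagger\hat\mu_1=(U-U_k)(\hat{\mathbf a}_{\rm in}-J^\dagger\Phi^\dagger\hat{\mathbf c}_1^\dagger).$$

The noise in any quadrature then has standard deviation at most $\sqrt{2/\cosh2r}+\epsilon\sqrt{\cosh2r}$. Taking $\epsilon$ small proves the upper bound.

**Lower bound in Result 3.** We associate with each gate a bounded analytic function of the squeezing. Low noise forces this function close to 1, while the Schwarz lemma keeps its average over gates away from 1. Throughout, $\|\cdot\|_2$ is the Frobenius norm.

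*Noise of a general processor.* Let the fixed network be

$$\begin{pmatrix}\hat{\mathbf b}\\ \hat{\mathbf m}\end{pmatrix}=W\begin{pmatrix}\hat{\mathbf a}\\ \hat{\mathbf s}\end{pmatrix},\qquad W=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{pmatrix},$$

with inputs $\hat{\mathbf a}$, ancillas $\hat{\mathbf s}$, retained modes $\hat{\mathbf b}$ and measured modes $\hat{\mathbf m}$. After absorbing the squeezing phases into $W$, we have

$$\hat{\mathbf s}=(I-\Lambda^2)^{-1/2}(\hat{\mathbf s}_0+\Lambda\hat{\mathbf s}_0^\dagger),$$

where $\hat{\mathbf s}_0$ is in the vacuum state, $\Lambda$ is diagonal, and $0\le\Lambda\le\lambda I$ with $\lambda=\tanh r$.

Put $\Theta=-{\rm diag}(e^{-2i\theta_j})$, where the $\theta_j$ are the homodyne angles. The readings are, up to phases, the entries of $\hat{\mathbf m}^\dagger-\Theta\hat{\mathbf m}$. Implementing $U$ thus means that

$$\hat{\mathbf b}+\Gamma(\hat{\mathbf m}^\dagger-\Theta\hat{\mathbf m})=U\hat{\mathbf a}+P\hat{\mathbf s}+Q\hat{\mathbf s}^\dagger \tag{19}$$

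for some matrices $\Gamma,P,Q$. These and $\Theta$ depend on $U$, whereas $W$ and $\Lambda$ do not.

The noise term equals $L'\hat{\mathbf s}_0+L\hat{\mathbf s}_0^\dagger$, where

$$L=(P\Lambda+Q)(I-\Lambda^2)^{-1/2},\qquad L'=(P+Q\Lambda)(I-\Lambda^2)^{-1/2}.$$

Both the output and $U\hat{\mathbf a}$ obey the canonical commutation relations, so $L'L'^\dagger=LL^\dagger$. Hence ${\rm tr}\,Y=2\|L'\|_2^2+2\|L\|_2^2=4\|L\|_2^2$. If the noise per quadrature is at most $\nu$ for every gate, then

$$\|L\|_2^2\le n\nu/2. \tag{20}$$

*An analytic function.* For complex $z$ with $|z|<1$, put $\Lambda_z=z\Lambda/\lambda$ and define

$$X=(I-W_{22}\Lambda_zW_{22}^T\Theta)^{-1}W_{21},\qquad \Xi=W_{22}^T\Theta X,\qquad H=W_{11}+W_{12}\Lambda_z\Xi .$$

The inverse exists because $\|\Lambda_z\|<1$. These definitions and $\overline WW^T=I$ give

$$W\begin{pmatrix}I\\ \Lambda_z\Xi\end{pmatrix}=\begin{pmatrix}H\\X\end{pmatrix},\qquad \overline W\begin{pmatrix}W_{21}^T\Theta X\\ \Xi\end{pmatrix}=\begin{pmatrix}0\\ \Theta X\end{pmatrix}. \tag{21}$$

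By unitarity, the first identity gives $n+\|\Lambda_z\Xi\|_2^2=\|H\|_2^2+\|X\|_2^2$, and the second gives $\|\Xi\|_2\le\|X\|_2$. Define $h_U(z)={\rm tr}(U^\dagger H)/n$. Since $n|h_U|^2\le\|H\|_2^2$,

$$0\le\|\Xi\|_2^2-\|\Lambda_z\Xi\|_2^2\le n\,(1-|h_U(z)|^2). \tag{22}$$

Thus $h_U$ is analytic and bounded by 1 in the unit disc.

*Consequence of low noise.* Equation (19) is an identity between linear forms in the linearly independent operators $\hat{\mathbf a},\hat{\mathbf s},\hat{\mathbf a}^\dagger,\hat{\mathbf s}^\dagger$. It remains true when these are replaced by the matrices $I$, $\Lambda\Xi$, $W_{21}^T\Theta X$ and $\Xi$, evaluated at $z=\lambda$. By Eq. (21), this replaces $\hat{\mathbf b}$ by $H$, $\hat{\mathbf m}$ by $X$, and $\hat{\mathbf m}^\dagger$ by $\Theta X$. The feedforward term vanishes, and

$$H-U=L(I-\Lambda^2)^{1/2}\,\Xi .$$

Multiply by $U^\dagger$ and take the trace. The Cauchy–Schwarz inequality, with Eqs. (20) and (22), gives

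$$|1-h_U(\lambda)|^2\le\frac\nu2\,(1-|h_U(\lambda)|^2).$$

For $\rho={\rm Re}\,h_U(\lambda)$ this implies $(1-\rho)^2\le\frac\nu2(1-\rho^2)$. Therefore

$${\rm Re}\,h_U(\lambda)\ge\frac{2-\nu}{2+\nu}. \tag{23}$$

*Average over gates.* Let $\mathbb E$ denote the average over the $2n^2$ gates $\pm\mathsf X^a\mathsf Z^b$, where $\mathsf X$ and $\mathsf Z$ are the cyclic shift and clock matrices on $\mathbb C^n$ and $0\le a,b<n$. These gates satisfy $\mathbb E\,U=0$, and $\mathbb E\,U^\dagger NU=({\rm tr}N/n)I$ for every matrix $N$. Put $h=\mathbb E\,h_U$. Since $H=W_{11}$ at $z=0$ for every gate, $h(0)=0$.

Next we bound the derivative, in the spirit of the one-query lower bound for unitary synthesis [17]. Let $e_j$ be the columns of $W_{12}(\Lambda/\lambda)W_{22}^T$, and let $w_j$ be the rows of $W_{21}$. Both matrices are contractions of rank at most $n$ and are independent of $U$. Thus $\sum_j\|e_j\|^2\le n$ and $\sum_j\|w_j\|^2\le n$. Moreover,

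$$h_U'(0)=\frac1n\sum_j\Theta_{jj}\,w_jU^\dagger e_j,\qquad \mathbb E\,|w_jU^\dagger e_j|^2=\frac{\|w_j\|^2\|e_j\|^2}{n}.$$

However the angles depend on $U$, we have $|\Theta_{jj}|=1$. Hence

$$|h'(0)|\le n^{-3/2}\sum_j\|w_j\|\,\|e_j\|\le n^{-1/2}. \tag{24}$$

By the Schwarz lemma, $h(z)/z$ is analytic and bounded by 1 in the disc. Its modulus at the origin is at most $n^{-1/2}$. The Schwarz–Pick inequality and Eq. (23) now give

$$\frac{2-\nu}{2+\nu}\le|h(\lambda)|\le\lambda\,\frac{\lambda+n^{-1/2}}{1+\lambda n^{-1/2}} .$$

Solving for $\nu$ yields

$$\nu\ge\frac{2(1-\lambda^2)}{1+\lambda^2+2\lambda n^{-1/2}}=\frac{2}{\cosh2r+n^{-1/2}\sinh2r},$$

which is the lower bound in Eq. (14).

## References

1. R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).
2. N. C. Menicucci *et al.*, Phys. Rev. Lett. **97**, 110501 (2006).
3. X. Su, S. Hao, X. Deng, L. Ma, M. Wang, X. Jia, C. Xie and K. Peng, Gate sequence for continuous variable one-way quantum computation, Nat. Commun. **4**, 2828 (2013).
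4. M. V. Larsen *et al.*, Nat. Phys. **17**, 1018 (2021).
5. W. Asavanant *et al.*, Phys. Rev. Applied **16**, 034005 (2021).
6. R. Ukai, J. Yoshikawa, N. Iwata, P. van Loock and A. Furusawa, Phys. Rev. A **81**, 032315 (2010).
7. R. N. Alexander, N. C. Gabay, P. P. Rohde and N. C. Menicucci, Phys. Rev. Lett. **118**, 110503 (2017).
8. J. Yoshikawa *et al.*, Configuration design of multimode Gaussian operations on continuous-variable quad-rail lattice cluster states, arXiv:2506.11236.
9. M. Reck *et al.*, Phys. Rev. Lett. **73**, 58 (1994); W. R. Clements *et al.*, Optica **3**, 1460 (2016).
10. R. N. Alexander *et al.*, Phys. Rev. A **90**, 062324 (2014); M. V. Larsen, J. S. Neergaard-Nielsen and U. L. Andersen, arXiv:2005.13513; E. R. Zinatullin *et al.*, arXiv:2207.09548; B. W. Walshe *et al.*, arXiv:2305.11630.
11. B. Go, H. Jeong and C. Oh, Complexity phase transition for continuous-variable cluster state, arXiv:2604.07804.
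12. G. Rosenthal, Query and depth upper bounds for quantum unitaries via Grover search, Quantum **10**, 2144 (2026).
13. A. Belovs and D. Yolcu, arXiv:2301.02003; A. Belovs, S. Jeffery and D. Yolcu, arXiv:2311.15873.
14. OpenAI, Polynomial-time unitary synthesis from a Boolean oracle, preprint, github.com/openai/math (5 October 2026).
15. D. W. Berry, A. S. Rawat, S. Simon and G. H. Low, Linear-query unitary synthesis with a classically computable Boolean oracle, arXiv:2612.20543.
16. B. Nehoran, J. Slote and H. Yuen, All unitaries have constant depth quantum circuits, arXiv:2609.40351.
17. A. Lombardi, F. Ma and J. Wright, A one-query lower bound for unitary synthesis and breaking quantum cryptography, Proc. STOC (2024).
18. P. van Loock, C. Weedbrook and M. Gu, Phys. Rev. A **76**, 032321 (2007); G. Ferrini *et al.*, Phys. Rev. A **91**, 032314 (2015).
19. S. L. Braunstein, Phys. Rev. A **71**, 055801 (2005).
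20. P. van Loock and S. L. Braunstein, Phys. Rev. A **61**, 010302(R) (1999).
21. E. Bernstein and U. Vazirani, SIAM J. Comput. **26**, 1411 (1997).
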